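\documentclass[letterpaper,12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{Ex}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bcite}[1]{\textbf{\cite{#1}}}

\begin{document}

\title{The rigidity of Frobenius Lie poset algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Coll and Mayers proved that a Frobenius Lie poset subalgebra of $\mathfrak{sl}(n)$ is absolutely rigid when its poset has height at most two, and conjectured that the height restriction is unnecessary. We prove this conjecture and find all simple Lie algebras for which it holds. In types A and C, a Frobenius Lie poset algebra of any height has zero adjoint cohomology in every degree, and its spectrum consists of equally many 0's and 1's. Every other simple Lie algebra contains a Frobenius Lie poset algebra which deforms and has a different spectrum. In type A, we also construct all Frobenius posets from a point by a single rule and its dual, and we show that their order complexes are collapsible. The cohomological result extends to contact Lie poset algebras of connected posets.
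\end{abstract}

\section{Introduction}

A \textit{Lie poset algebra} is a subalgebra of a simple Lie algebra $\s$ which contains a Cartan subalgebra and is contained in a Borel subalgebra. When $\s=\mathfrak{sl}(n)$, it is the algebra $\g_A(\cP)$ of trace-zero elements in the incidence algebra of an $n$-element poset $\cP$. Coll and Gerstenhaber \bcite{CG} introduced these algebras and expressed the adjoint cohomology of $\g_A(\cP)$ in terms of the order complex $\Sigma(\cP)$, whose faces are the chains of $\cP$. A Lie algebra $\g$ is \textit{absolutely rigid} if $H^2(\g,\g)=0$.

This article concerns the relation between rigidity and the \textit{index}
\[\ind\g=\min_{F\in\g^*}\dim\ker B_F,\qquad B_F(u,v)=F([u,v]).\]
The algebra $\g$ is \textit{Frobenius} if its index is zero. In that case each $F$ with $B_F$ non-degenerate, called a \textit{Frobenius functional}, has a unique \textit{principal element} $\widehat F\in\g$ with $F([\widehat F,-])=F$. By a theorem of Ooms \bcite{Ooms}, the multiset of eigenvalues of $\mathrm{ad}\,\widehat F$ does not depend on $F$. It is the \textit{spectrum} of $\g$, and it is \textit{binary} if it consists of equally many 0's and 1's.

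In \bcite{CM}, Coll and Mayers showed that if $\g_A(\cP)$ is Frobenius and $\cP$ has height at most two, then $\Sigma(\cP)$ is contractible and $\g_A(\cP)$ is absolutely rigid. They conjectured this for all heights, and asked whether the spectrum is binary in all heights and in the other classical types. Contractibility and the binary spectrum were later established for the Frobenius members of the family of toral posets \bcite{Toral}. The binary spectrum was also established for a class of height-one posets in types B, C, and D \bcite{BCD}, and rigidity for type-A contact algebras of connected posets of height at most two \bcite{Contact}. The other main result of \bcite{CM}, an index formula, has recently been extended by Coll to all heights in types A and C \bcite{CollA,CollC}. To our knowledge, the questions on rigidity and the spectrum have remained open.

\bigskip
We prove two main results. The first is a recipe for all posets $\cP$, of any height, for which $\g_A(\cP)$ is Frobenius (Theorem~\ref{thm:recipe}). The second settles the questions above in all heights and all types (see Theorems~\ref{thm:rigid}, \ref{thm:binary}, and~\ref{thm:other}).

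\begin{theorem*}
For a simple Lie algebra $\s$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\s$ is of type A or C;
\item every Frobenius Lie poset subalgebra of $\s$ is absolutely rigid;
\item every Frobenius Lie poset subalgebra $\g$ of $\s$ satisfies $H^j(\g,\g)=0$ for all $j\ge0$;
\item every Frobenius Lie poset subalgebra of $\s$ has a binary spectrum.
\end{enumerate}
\end{theorem*}

\begin{remark}
Here $B_2=C_2$ and $D_3=A_3$ count as types C and A. Theorem~\ref{thm:rigid} also proves the contractibility conjecture of \bcite{CM}, and it extends the rigidity theorem of \bcite{Contact} to all heights and to type C. None of our proofs uses an index formula.
\end{remark}

\section{Lie poset algebras}

We work over an algebraically closed field $\kk$ of characteristic zero. Let $\s$ be simple, with Cartan subalgebra $\h$, root system $\Phi$, and root vectors $e_\gamma$. Recall that $[e_\gamma,e_{\gamma'}]\neq0$ whenever $\gamma+\gamma'\in\Phi$. A set $R\subset\Phi$ is \textit{closed} if $\gamma,\gamma'\in R$ and $\gamma+\gamma'\in\Phi$ imply $\gamma+\gamma'\in R$. The Lie poset algebras containing $\h$ are the algebras
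\[\g=\h\oplus\n,\qquad \n=\bigoplus_{\gamma\in R}\kk e_\gamma,\]
where $R$ is closed and lies in some positive system. We keep this notation throughout. The center of $\g$ is $\mathfrak c=\{h\in\h~|~\gamma(h)=0\text{ for all }\gamma\in R\}$. It lies in every $\ker B_F$, so it vanishes when $\g$ is Frobenius.

\begin{lemma}\label{lem:sum}
A root which is a sum of elements of $R$ belongs to $R$.
\end{lemma}
\begin{proof}
Let $\beta=\gamma_1+\dots+\gamma_j$ with $j\ge2$. Since $(\beta,\beta)>0$, we have $(\beta,\gamma_i)>0$ for some $i$. The difference $\beta-\gamma_i$ is a nonempty sum of positive roots, so it is nonzero and hence a root. By induction it lies in $R$, and therefore so does $\beta$.
\end{proof}

Types A and C can be treated together. Let $\eps_1,\dots,\eps_n$ be an orthonormal basis of $\mathbb Q^n$. For $\mathfrak{sl}(n)$ put $\Omega=\{1,\dots,n\}$. For $\mathfrak{sp}(2n)$ put $\Omega=\{\pm1,\dots,\pm n\}$ and $\eps_{-p}=-\eps_p$. In both cases
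\[\Phi=\{\eps_p-\eps_q~|~p,q\in\Omega,\ p\ne q\}.\]
Setting $p\prec q$ when $\eps_p-\eps_q\in R$ defines a poset $\cP$ on $\Omega$. In type A every finite nonempty poset arises in this way, and $\g=\g_A(\cP)$. In type C we have $p\prec q$ if and only if $-q\prec -p$. Replacing $R$ by $-R$ reverses the order and gives an isomorphic algebra.

Call $(\mu,\eps_p)$ the \textit{$p$-coordinate} of a vector $\mu$. We will often use the following fact.
\begin{equation}\label{eq:coord}
\text{The roots with positive $p$-coordinate are exactly the }\eps_p-\eps_q,\quad q\neq p.
\end{equation}
Their negatives are the roots with negative $p$-coordinate. A vector $\xi\in\mathbb Q^n$ determines an element of $\h$, also written $\xi$, by $\gamma(\xi)=(\gamma,\xi)$ for $\gamma\in\Phi$.

If $p\prec q$, we call $p$ a \textit{predecessor} of $q$ and $q$ a \textit{successor} of $p$; the relation need not be a covering relation. An element is \textit{interior} if it is neither minimal nor maximal. As in \bcite{CM}, $\cP(r_0,\dots,r_t)$ denotes the poset with $r_i$ elements of rank $i$ in which any two elements of different rank are comparable.

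\section{The extremal graph}\label{sec:ext}

In this section, $\s$ is of type A or C. We bound the index from below using only the minimal and maximal elements of $\cP$.

\begin{definition}
The \textit{extremal graph} $\Gamma(\cP)$ has the minimal and maximal elements of $\cP$ as vertices, and the relations $p\prec q$ among them as edges. Let $Z\subset R$ be the set of roots $\eps_p-\eps_q$ given by these edges, and put
\[b(\cP)=|Z|-\dim\operatorname{span}Z.\]
\end{definition}

\noindent
In type A, $b(\cP)$ is the number of independent cycles of $\Gamma(\cP)$. The set $Z$ has two useful properties.
\begin{enumerate}[label=(\textbf{Z\arabic*})]
\item Some $\xi\in\h$ satisfies $\gamma(\xi)=1$ for all $\gamma\in Z$. Indeed, let the $p$-coordinate of $\xi$ be $\frac12$ if $p$ is minimal but not maximal, $-\frac12$ if $p$ is maximal but not minimal, and $0$ otherwise.
\item If $\gamma=\eps_p-\eps_q\in Z$, then $[e_\gamma,\n]=0$. Indeed, by (\ref{eq:coord}), each $\gamma'\in R$ has $p$-coordinate $\ge0$ and $q$-coordinate $\le0$. So if $\gamma+\gamma'$ were a root, it would equal $\gamma$.
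\end{enumerate}

Recall that $F\in\g^*$ is a \textit{contact form} if $\ker B_F$ is a line on which $F$ is nonzero. This is an open condition on $F$, and $\g$ is \textit{contact} if such an $F$ exists. In type A, the inequality below appears in \textbf{\cite[Section 3.1]{CM}} and the statement on contact algebras in \textbf{\cite[Section 3]{Contact}}.

\begin{theorem}\label{thm:ext}
We have $b(\cP)\le\ind\g$. If $\g$ is Frobenius or contact, then $b(\cP)=0$ and $\Gamma(\cP)$ has no 4-cycle.
\end{theorem}
\begin{proof}
Choose an index-realizing $F$ with $F(e_\gamma)\ne0$ for all $\gamma\in Z$, and take it to be a contact form if $\g$ is contact. To a linear relation $\sum_{\gamma\in Z}c_\gamma\gamma=0$ attach the element
\[z=\sum_{\gamma\in Z}\frac{c_\gamma}{F(e_\gamma)}\,e_\gamma.\]
By (\textbf{Z2}), $B_F(\n,z)=0$. For $h\in\h$ we have $B_F(h,z)=\sum c_\gamma\gamma(h)=0$. Thus $z\in\ker B_F$, which proves the inequality. By (\textbf{Z1}), $F(z)=\sum c_\gamma\gamma(\xi)=0$, so $z=0$ if $F$ is a contact form.

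A 4-cycle with minimal vertices $p,p'$ and maximal vertices $q,q'$ gives the relation
\[(\eps_p-\eps_q)+(\eps_{p'}-\eps_{q'})=(\eps_p-\eps_{q'})+(\eps_{p'}-\eps_q).\]
Its first root differs from both roots on the right, so $b(\cP)>0$.
\end{proof}

\begin{corollary}\label{cor:tree}
If $\g_A(\cP)$ is Frobenius, or if it is contact and $\cP$ is connected, then $\Gamma(\cP)$ is a tree.
\end{corollary}
\begin{proof}
In the Frobenius case $\mathfrak c=0$, so $\cP$ is connected in both cases. If $p\prec q$, then every minimal element $\preceq q$, and in particular every minimal element $\preceq p$, is adjacent in $\Gamma(\cP)$ to every maximal element $\succeq q$. Following paths in $\cP$ now shows that $\Gamma(\cP)$ is connected. It has no cycles by Theorem~\ref{thm:ext}.
\end{proof}

\section{Combinatorial classification of Frobenius posets -- grafting rules}

This section concerns type A only, and $\cP$ is called a \textit{Frobenius poset} if $\g_A(\cP)$ is Frobenius. We write $\g(\cP)=\g_A(\cP)\oplus\kk\cdot1$ for the full incidence algebra, with matrix units $E_{p,q}$ and coordinate functionals $E^*_{p,q}$. Thus $\ind\g(\cP)=\ind\g_A(\cP)+1$.

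\begin{definition}\label{def:graft}
Let $m$ be a minimal element of a poset $\cQ$. Let $T$ be an order ideal of $\cQ$, possibly empty, such that
\begin{enumerate}[label=(\roman*)]
\item $m\notin T$, and
\item every element outside $T$ which has a predecessor in $T$ is a successor of $m$.
\end{enumerate}
The \textit{graft} of $\cQ$ along $(m,T)$ is obtained by adjoining a new element $y$, the relation $m\prec y$, and the relations $m\prec t\prec y$ for all $t\in T$. A \textit{dual graft} is defined by reversing the order.
\end{definition}

\noindent
The enlarged relation is transitive because $T$ is an ideal satisfying (ii). The next proof is the abelian-ideal reduction behind Ra\"is's formula \bcite{Rais}. Pak and Soffer \bcite{PS} use a similar removal of a maximal element to count conjugacy classes in pattern groups.

\begin{theorem}\label{thm:graft}
If $\cP$ is a graft or a dual graft of $\cQ$, then $\ind\g_A(\cP)=\ind\g_A(\cQ)$.
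\end{theorem}
\begin{proof}
By duality we may assume that $\cP$ is a graft. The $E_{c,y}$, for $c\in T\cup\{m\}$, span an abelian ideal $\mathfrak v$ of $\g(\cP)$. Let $\varphi$ be the restriction of $E^*_{m,y}$ to $\mathfrak v$. For $z=(z_{p,q})\in\g(\cP)$,
\[\varphi([z,E_{m,y}])=z_{m,m}-z_{y,y},\qquad \varphi([z,E_{t,y}])=z_{m,t}\quad(t\in T).\]
These $\dim\mathfrak v$ linear forms in $z$ are independent. Hence the orbit of $\varphi$ under the group of invertible incidence matrices is open in $\mathfrak v^*$, and some index-realizing functional restricts to $\varphi$. The common kernel of the forms is $\mathfrak q\oplus\mathfrak v$, where $\mathfrak q$ is the image of $\g(\cQ)$ under the Lie embedding $X\mapsto X+X_{m,m}E_{y,y}$.

Let $F$ be any extension of $\varphi$ to $\g(\cP)$. With respect to $B_F$, the space $\mathfrak v$ is isotropic and $\mathfrak v^\perp=\mathfrak q\oplus\mathfrak v$ has codimension $\dim\mathfrak v$. So $\mathfrak v\cap\ker B_F=0$, and the radical of $B_F$ on $\mathfrak v^\perp$ is $\mathfrak v\oplus\ker B_F$. Passing to $\mathfrak v^\perp/\mathfrak v\cong\mathfrak q$ gives
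\begin{equation}\label{eq:reduce}
\dim\ker B_F=\dim\ker B_{F|_{\mathfrak q}}.
\end{equation}
Since $F|_{\mathfrak q}$ is arbitrary, the indices agree.
\end{proof}

\begin{theorem}\label{thm:recipe}
A poset $\cP$ is Frobenius if and only if it can be built from a single point by grafts and dual grafts. For any such construction, the sum of one term $E^*_{m,y}$ for each graft and one term $E^*_{y,m}$ for each dual graft is a Frobenius functional, supported on a spanning tree of the comparability graph of $\cP$.
\end{theorem}
\begin{proof}
Sufficiency follows from Theorem~\ref{thm:graft}, and the last assertion follows from (\ref{eq:reduce}) by induction.

Now let $\cP$ be Frobenius with $|\cP|>1$. By Corollary~\ref{cor:tree}, $\Gamma(\cP)$ has a leaf $y$, which by duality we may take to be maximal. Then $y$ lies above exactly one minimal element $m$, so its predecessors are $m$ and the elements of $T=\{t~|~m\prec t\prec y\}$. Form $\cQ$ by deleting $y$ and the relations $m\prec t$ for $t\in T$.

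Every predecessor in $\cP$ of an element of $T$ lies in $T\cup\{m\}$. It follows that $\cQ$ is a poset and that $T$ is an ideal of $\cQ$. If $q\notin T$ is a successor in $\cQ$ of some $t\in T$, then $m\prec q$ in $\cP$, and this relation was not deleted. Thus $\cP$ is the graft of $\cQ$ along $(m,T)$. By Theorem~\ref{thm:graft}, $\cQ$ is Frobenius, and induction completes the proof.
\end{proof}

\begin{Ex}
Grafts and dual grafts with $T=\emptyset$ produce the trees of height one. Grafting $\cP(k+1,1)$ along one minimal element, with the other $k$ as $T$, gives $\cP(1,k,2)$ only after the relations $m\prec t$ are added; in particular $k=1$ and $k=2$ give $\cP(1,1,2)$ and $\cP(1,2,2)$. Next, start from the dual poset $\cP(2,2,1)$ and attach a new minimal element $m$ below its top element. Grafting along $m$, with the four original non-maximal elements as $T$, gives $\cP(1,2,2,2)$. It is noted in \bcite{CM} that the height-three analogue of the gluing rules there does not produce this poset.
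\end{Ex}

\section{Rigidity}\label{sec:rigid}

For any Lie poset algebra, let $C^j(R)=\Hom_\h(\bigwedge^j\n,\g)$ be the complex of $\h$-invariant Chevalley--Eilenberg cochains, and let $H^j(R)$ be its cohomology. Then $C^0(R)=\h$ and $H^0(R)=\mathfrak c$. We use the following form of the Hochschild--Serre factorization, which holds because $\h$ is abelian and acts diagonally on $\g$.

\begin{theorem}[Hochschild and Serre \bcite{HS}; Coll and Gerstenhaber \bcite{CG}]\label{thm:HS}
\[H^j(\g,\g)\cong\bigoplus_{i=0}^j{\textstyle\bigwedge^{j-i}}\h^*\otimes H^i(R).\]
\end{theorem}

For the rest of the section, $\s$ is of type A or C. In type A, the groups $H^j(R)$ for $j\ge1$ are those of $\Sigma(\cP)$ \bcite{CG}. This is false in type C (see Remark~\ref{rem:hex}), so we compute directly. The next lemma, proved in Appendix A, is a Lie-theoretic counterpart of Stong's removal of beat points from a finite poset \bcite{Stong}.

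\begin{lemma}\label{lem:delete}
Let $x$ be an interior element of $\cP$ with exactly one successor or exactly one predecessor. Let $R'$ be the closed set of roots in $R$ whose $x$-coordinate is zero. Then $H^j(R)\cong H^j(R')$ for all $j\ge1$.
\end{lemma}

\begin{theorem}\label{thm:cohom}
If $\Gamma(\cP)$ has no 4-cycle, then $\Sigma(\cP)$ collapses onto $\Gamma(\cP)$, and
\[\dim H^1(R)=b(\cP),\qquad H^j(R)=0\quad\text{for }j\ge2.\]
\end{theorem}
\begin{proof}
We induct on the number of interior elements. Suppose there are none. Then $\Sigma(\cP)=\Gamma(\cP)$ and $R=Z$. By (\textbf{Z1}), $\xi$ acts on $\bigwedge^j\n$ as the scalar $j$, while its eigenvalues on $\g$ are $0$ and $1$. So $C^j(R)=0$ for $j\ge2$. The remaining differential $\h\to C^1(R)\cong\kk^Z$ is $h\mapsto(-\gamma(h))_{\gamma\in Z}$, whose cokernel has dimension $b(\cP)$.

Now let $w$ be an interior element. It cannot have both two minimal predecessors and two maximal successors, as these would form a 4-cycle. By duality, assume that $w$ has only one maximal successor $y$. Choose $x$ maximal among the non-maximal elements $\succeq w$. Then $x$ is interior and all of its successors are maximal, so $y$ is its only successor.

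The link of $x$ in $\Sigma(\cP)$ is a cone with apex $y$, so $\Sigma(\cP)$ collapses onto $\Sigma(\cP\setminus\{x\})$. Deleting an interior element does not change the extremal graph. The first assertion therefore follows, by induction over all finite posets.

The poset of the set $R'$ in Lemma~\ref{lem:delete} is obtained from $\cP$ by isolating $x$, and in type C also the interior element $-x$. It has fewer interior elements, and its extremal graph has the same edges as $\Gamma(\cP)$. The second assertion follows from Lemma~\ref{lem:delete} and induction.
\end{proof}

We can now prove the rigidity theorem.

\begin{theorem}\label{thm:rigid}
Let $\g$ be a Lie poset algebra of type A or C, of any height. Suppose that $\g$ is Frobenius, or that $\g$ is contact and $\cP$ is connected. Then
\[H^j(\g,\g)=0\quad\text{for all }j\ge0.\]
In particular, $\g$ is absolutely rigid. In type A, $\Sigma(\cP)$ is collapsible, and hence contractible.
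\end{theorem}
\begin{proof}
By Theorems~\ref{thm:ext} and~\ref{thm:cohom}, $H^j(R)=0$ for $j\ge1$. Also $H^0(R)=\mathfrak c=0$, since the center vanishes both when $\g$ is Frobenius and when $\cP$ is connected. Apply Theorem~\ref{thm:HS}. In type A, $\Sigma(\cP)$ collapses onto $\Gamma(\cP)$, which is a tree by Corollary~\ref{cor:tree}.
\end{proof}

\begin{remark}
The contact hypothesis cannot be weakened to index one. The algebra $\g_A(\cP(2,2))$ has index one and a connected poset. Its complex $\Sigma(\cP(2,2))$ is a circle, so its second adjoint cohomology is $\h^*\ne0$.
\end{remark}

\section{Spectrum}\label{sec:spec}

Again let $\s$ be of type A or C. Let $\delta(p)$ be the number of successors of $p$ minus the number of its predecessors. Then
\begin{equation}\label{eq:delta}
p\prec q\quad\text{implies}\quad\delta(p)\ge\delta(q)+2,
\end{equation}
and in type C we have $\delta(-p)=-\delta(p)$.

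\begin{definition}
A \textit{cut} of $\cP$ is a partition $\Omega=I\sqcup J$ with $\delta\ge0$ on $I$ and $\delta\le0$ on $J$. In type C we also require $J=-I$.
\end{definition}

\noindent
Cuts exist, and by (\ref{eq:delta}) no element of $J$ precedes an element of $I$. Fix a cut, and let $\eta\in\h$ have $p$-coordinate $\frac12$ for $p\in I$ and $-\frac12$ for $p\in J$. The eigenvalues of $\mathrm{ad}\,\eta$ on $\g$ lie in $\{0,1\}$. Write $\g=\g_0\oplus\g_1$ for the eigenspace decomposition and put $\n_0=\n\cap\g_0$. Then $\g_1$ is an abelian ideal and $[\g_0,\g_0]\subset\n_0$.

The cut and the following lemma appear in \textbf{\cite[Section 2.1]{CollC}}, where the lemma is derived from the index formula for $\n$ given in \bcite{Nil}. Appendix B contains a direct proof.

\begin{lemma}\label{lem:stab}
For all $\varphi$ in a nonempty open subset of $\g_1^*$, the only $z\in\n_0$ with $\varphi([z,\g_1])=0$ is $z=0$.
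\end{lemma}

\begin{theorem}\label{thm:binary}
If $\g$ is a Frobenius Lie poset algebra of type A or C, then $\eta$ is a principal element and the spectrum of $\g$ is binary.
\end{theorem}
\begin{proof}
Choose a Frobenius functional $F$ whose restriction to $\g_1$ is as in Lemma~\ref{lem:stab}. By the Jacobi identity,
\[\mathfrak a=\{z\in\g_0~|~F([z,\g_1])=0\}\]
is a subalgebra. It is abelian, because $[\mathfrak a,\mathfrak a]\subset\mathfrak a\cap\n_0=0$. Hence $\g_1^\perp=\mathfrak a\oplus\g_1$ is isotropic for $B_F$. As $B_F$ is non-degenerate,
\[\g_1^\perp\subset(\g_1^\perp)^\perp=\g_1.\]
So $\g_1^\perp=\g_1$. Consequently $\dim\g_0=\dim\g_1$, and $B_F$ pairs $\g_0$ perfectly with $\g_1$.

Let $F_1$ agree with $F$ on $\g_1$ and vanish on $\g_0$. The form $B_{F_1}$ gives the same perfect pairing and vanishes on $\g_1\times\g_1$, so $F_1$ is Frobenius. Finally, $F_1([\eta,-])=F_1$.
\end{proof}

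\begin{remark}\label{rem:hex}
In \textbf{\cite[Section 6]{CM}}, algebras of types B and D are attached to those type-C posets in which no $p$ is comparable to $-p$. Our proofs of Theorems~\ref{thm:rigid} and~\ref{thm:binary} use only the set $R$ and the fact that $[e_\gamma,e_{\gamma'}]\ne0$ exactly when $\gamma+\gamma'\in R$. They therefore cover these algebras too.

In particular, the algebra proposed there as a non-rigid Frobenius example is in fact rigid. Its complex $\Sigma(\cP)$ is a circle, but up to sign its roots are $\eps_1+\eps_2$, $\eps_1+\eps_3$, and $\eps_2+\eps_3$. These form a basis of $\h^*$, so the algebra is a direct sum of three copies of the two-dimensional non-abelian Lie algebra.
\end{remark}

\section{Lie poset algebras in types B, D, E, F, and G}\label{sec:other}

We now construct the examples which complete the proof of the theorem in the Introduction. They are modeled on the well-known family of four-dimensional Frobenius algebras in which one element acts on a Heisenberg algebra with weights $\lambda$, $1-\lambda$, and $1$. Deformations of low-dimensional Frobenius algebras, and their effect on the spectrum, are studied in \bcite{Evol}.

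Let $\s$ have rank $r$ and highest root $\theta$, normalized by $(\theta,\theta)=2$. Put
\[\Phi_1=\{\beta\in\Phi~|~(\beta,\theta)=1\}.\]
We recall the standard description of this set. It consists of positive roots and is a disjoint union of pairs $\{\beta,\theta-\beta\}$. Every root outside $\pm\Phi_1\cup\{\pm\theta\}$ is orthogonal to $\theta$. Hence a sum of two elements of $\Phi_1\cup\{\theta\}$ is a root only if they form one of these pairs. The number $N$ of pairs is the dual Coxeter number minus two; see Table~\ref{tab:N}.

\begin{table}[h]
\centering
\begin{tabular}{c|cc|ccccccc}
Type & $A_r$ & $C_r$ & $B_r$ $(r\ge3)$ & $D_r$ $(r\ge4)$ & $E_6$ & $E_7$ & $E_8$ & $F_4$ & $G_2$\\ \hline
$N$ & $r-1$ & $r-1$ & $2r-3$ & $2r-4$ & 10 & 16 & 28 & 7 & 2
\end{tabular}
\caption{The number of pairs in $\Phi_1$}\label{tab:N}
\end{table}

\noindent
Thus $N\ge r$ exactly when $\s$ is not of type A or C.

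\begin{theorem}\label{thm:other}
If $\s$ is not of type A or C, then it contains a Frobenius Lie poset algebra $\g$ of dimension $2r+2$ such that $H^2(\g,\g)\ne0$ and the spectrum of $\g$ is not binary. Moreover, $\g$ lies in a one-parameter family of Frobenius Lie algebras in which each isomorphism class occurs at most twice.
\end{theorem}
\begin{proof}
Let $W$ be the span of $\Phi_1\cup\{\theta\}$. A root $\gamma\notin W$ is orthogonal to $\theta$, so the reflection in $\gamma$ preserves $\Phi_1$ and hence $W$. This forces $\gamma\perp W$. Since $\Phi$ is irreducible, $W=\h^*$.

Choose $\beta_1,\dots,\beta_{r-1}\in\Phi_1$ which, together with $\beta_0=\theta$, form a basis of $\h^*$. Since $N\ge r$, some pair $\{\alpha,\theta-\alpha\}$ contains no $\beta_i$. Write
\[\alpha-\tfrac12\theta=\sum_{i=1}^{r-1}c_i\left(\beta_i-\tfrac12\theta\right),\qquad c_i\in\mathbb Q.\]
Replacing $\beta_i$ by $\theta-\beta_i$ changes the sign of $c_i$, and we use this to arrange that $\sum c_i\neq\pm1$. First make every $c_i\ge0$. If then $\sum c_i=1$, some $c_j$ lies strictly between $0$ and $1$, because $\alpha$ is not one of the $\beta_i$. Changing the sign of $c_j$ makes the sum $1-2c_j\ne\pm1$.

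Let $\g$ be the Lie poset algebra of the closed set
\[R=\{\beta_0,\beta_1,\dots,\beta_{r-1},\alpha,\theta-\alpha\}.\]
Up to antisymmetry, the only nonzero bracket of root vectors is $[e_\alpha,e_{\theta-\alpha}]$, which we may take to be $e_\theta$. Let $F$ equal $1$ on each $e_{\beta_i}$, and $0$ on $\h$, $e_\alpha$, and $e_{\theta-\alpha}$. The form $B_F$ is the orthogonal sum of a perfect pairing of $\h$ with the span of the $e_{\beta_i}$ and a non-degenerate form on the span of $e_\alpha$ and $e_{\theta-\alpha}$. So $F$ is Frobenius. Its principal element is the $\widehat F\in\h$ with $\beta_i(\widehat F)=1$ for all $i$. The spectrum consists of $r$ zeros, $r$ ones, and the two numbers $\lambda$ and $1-\lambda$, where
\[\lambda=\alpha(\widehat F)=\tfrac12\Big(1+\sum c_i\Big)\notin\{0,1\}.\]
It is therefore not binary.

The map with $e_\alpha\mapsto e_\alpha$, $e_{\theta-\alpha}\mapsto-e_{\theta-\alpha}$, and $e_{\beta_i}\mapsto0$ is a cocycle in $C^1(R)$. It is not a coboundary, since only $0\in\h$ is annihilated by all the $\beta_i$. By Theorem~\ref{thm:HS}, $H^2(\g,\g)$ contains $\h^*\otimes H^1(R)\neq0$.

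Finally, for $t\in\kk$, define $\g^{(t)}$ by letting $\h$ act on $e_\alpha$ and $e_{\theta-\alpha}$ with weights $\alpha+t\theta$ and $\theta-\alpha-t\theta$, all other brackets being unchanged. These weights still add up to $\theta$, so $\g^{(t)}$ is a Lie algebra. The same $F$ is Frobenius, and the two extra eigenvalues become $\lambda+t$ and $1-\lambda-t$. The spectrum is an isomorphism invariant, so $\g^{(t)}\cong\g^{(t')}$ forces $t'=t$ or $t'=1-2\lambda-t$.
\end{proof}

\begin{Ex}
In $\mathfrak{so}(7)$, take $R=\{\eps_1+\eps_2,\ \eps_1+\eps_3,\ \eps_2+\eps_3,\ \eps_1,\ \eps_2\}$. Then $\widehat F=(\frac12,\frac12,\frac12)$, and the spectrum $\{0,0,0,\frac12,\frac12,1,1,1\}$ is not even integral.
\end{Ex}

\begin{Ex}
In $\mathfrak{so}(8)$, take $R=\{\eps_1+\eps_2,\ \eps_1+\eps_4,\ \eps_1-\eps_4,\ \eps_2+\eps_3,\ \eps_1+\eps_3,\ \eps_2-\eps_3\}$. Then $\widehat F=(1,0,1,0)$, and the spectrum is $\{-1,0,0,0,0,1,1,1,1,2\}$. Under the deformation, $-1$ and $2$ move to $-1-t$ and $2+t$. So the unbroken spectrum of a Lie poset algebra of classical type can change under deformation, a possibility raised in \textbf{\cite[Section 7]{CM}}.
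\end{Ex}

\section{Epilogue}

Frobenius seaweed algebras also have zero adjoint cohomology \bcite{CH}. Seaweeds and Lie poset algebras both contain a Cartan subalgebra, so one might hope that this property alone makes a Frobenius subalgebra of $\mathfrak{sl}(n)$ rigid. It does not.

\begin{Ex}
Write $\kk^7=A_1\oplus A_2\oplus B_1\oplus B_2$, with summands of dimensions $2,2,2,1$. Let $\mathfrak l$ be the block-diagonal subalgebra of $\mathfrak{sl}(7)$, and put $\mathfrak m=\bigoplus_{i,j}\Hom(B_j,A_i)$ and $\mathfrak f=\mathfrak l\oplus\mathfrak m$. Both $\mathfrak l$ and $\mathfrak m$ have dimension 12.

A point of $\mathfrak m^*$ is a system of four maps $A_i\to B_j$. Choose the two maps to $B_1$ to be isomorphisms, and the two maps to $B_2$ to induce independent linear forms on $B_1$. Only scalar block-diagonal matrices commute with this system, so its stabilizer in $\mathfrak l$ is zero and $\mathfrak f$ is Frobenius.

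The projection of $\mathfrak m$ onto one of its four blocks is an $\mathfrak l$-invariant cocycle. It is not a coboundary, since the center of $\mathfrak l$ acts on the blocks by scalars of the form $a_i-b_j$. By the Hochschild--Serre factorization for the reductive subalgebra $\mathfrak l$ \bcite{HS}, $H^2(\mathfrak f,\mathfrak f)$ contains $H^1(\mathfrak l,\kk)\otimes H^1(\mathfrak m,\mathfrak f)^{\mathfrak l}\ne0$.
\end{Ex}

Outside types A and C, both rigid and non-rigid Frobenius Lie poset algebras occur, by Remark~\ref{rem:hex} and Theorem~\ref{thm:other}. We have not classified the rigid ones. By Theorem~\ref{thm:HS}, a Frobenius Lie poset algebra is absolutely rigid exactly when $H^1(R)=H^2(R)=0$, and our examples fail the first condition. Does the first condition imply the second?

\section{Appendix A -- proof of Lemma~\ref{lem:delete}}

By duality, assume that $x$ has exactly one successor $y$. Then $y$ is maximal. In type C we have $y\ne-x$, since $x$ is not minimal. Put $\alpha=\eps_x-\eps_y$. By (\ref{eq:coord}), $\alpha$ is the only root in $R$ with positive $x$-coordinate, and every root in $R$ has $y$-coordinate $\le0$.

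For a nonempty set $S\subset R$, let $\sigma(S)\ne0$ be the sum of its elements, and call $S$ \textit{summable} if $\sigma(S)\in R$. Fix a total order on $R$, and let $e_S$ be the ordered wedge of the $e_\gamma$ with $\gamma\in S$. For $j\ge1$, the space $C^j(R)$ has a basis $\{f_S\}$ indexed by the summable sets of size $j$. Here $f_S(e_S)=e_{\sigma(S)}$, and $f_S$ vanishes on the other basis wedges.

If $S\subset R'$ is summable, then $\sigma(S)\in R'$. So restriction is a surjective map of complexes $C^*(R)\to C^*(R')$. Its kernel $K$ is zero in degree zero and is spanned by the $f_S$ with $S\not\subset R'$. As a vector space, $K=K_0\oplus K_1$, where $K_0$ is spanned by those $f_S$ with $\alpha\notin S$ and $K_1$ by those with $\alpha\in S$.

\bigskip\noindent
\textbf{Step 1.} \textit{For $j\ge1$, the map $S\mapsto S\cup\{\alpha\}$ is a bijection from the index set of $K_0^j$ to that of $K_1^{j+1}$.}

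Let $f_S\in K_0^j$. Every root in $S$ has $x$-coordinate $\le0$, and at least one has negative $x$-coordinate. Hence $\sigma(S)=\eps_c-\eps_x$ for some $c\prec x$. Then $\sigma(S)+\alpha=\eps_c-\eps_y\in R$.

Conversely, let $S\cup\{\alpha\}$ be summable, with $S$ nonempty and $\alpha\notin S$. Its sum has negative $y$-coordinate, so it equals $\eps_c-\eps_y$ for some $c$. We have $c\ne x$, since $\sigma(S)\neq0$. Thus $\sigma(S)=\eps_c-\eps_x$ is a root, and it lies in $R$ by Lemma~\ref{lem:sum}. Its $x$-coordinate is negative, so $S\not\subset R'$.

\bigskip\noindent
\textbf{Step 2.} \textit{For $j\ge1$, the $K_1$-component $D:K_0^j\to K_1^{j+1}$ of the differential $d$ is bijective.}

A cochain $f\in K_0^j$ vanishes when one of its arguments is $e_\alpha$. Therefore
\[(df)(e_\alpha,u_1,\dots,u_j)=[e_\alpha,f(u_1,\dots,u_j)]-\sum_{i=1}^jf(u_1,\dots,[e_\alpha,u_i],\dots,u_j).\]
Take $f=f_S$ and $u_1\wedge\dots\wedge u_j=e_{S'}$, where $\alpha\notin S'$. The first term is nonzero exactly when $S'=S$, because $\sigma(S)+\alpha$ is a root. The sum can be nonzero only when $\sigma(S')=\sigma(S)-\alpha$. Order the sets $S$ by the height of the root $\sigma(S)$ and match the bases as in Step 1. The matrix of $D$ is then triangular with nonzero diagonal entries.

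\bigskip\noindent
\textbf{Step 3.} \textit{Conclusion.}

By Step 2, the only cocycle in $K_0$ is zero. Let $f\in K^j$ be a cocycle with $j\ge2$, and choose $g\in K_0^{j-1}$ such that $Dg$ is the $K_1$-component of $f$. Then $f-dg$ is a cocycle in $K_0$, so $f=dg$. Thus $H^j(K)=0$ for $j\ge2$.

Since $K_1^1=\kk f_{\{\alpha\}}$, the cocycles in $K^1$ form a space of dimension at most one. The coboundary in $C^1(R)$ of $\eps_x\in\h$ is $e_\gamma\mapsto-(\gamma,\eps_x)e_\gamma$, which is a nonzero element of that space. So the map $H^1(K)\to H^1(R)$ is zero. The exact sequence
\[H^j(K)\to H^j(R)\to H^j(R')\to H^{j+1}(K)\]
now gives $H^j(R)\cong H^j(R')$ for all $j\ge1$.\qed

\section{Appendix B -- proof of Lemma~\ref{lem:stab}}

The condition on $\varphi$ is open, so it suffices to find one such $\varphi$. We induct on $|R|$, the case $R=\emptyset$ being trivial. Among the non-isolated elements of $\cP$, choose $a$ with $|\delta(a)|$ least. We may assume $a\in I$: in type C replace $a$ by $-a$ if necessary, and in type A reverse the order and exchange $I$ with $J$.

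By (\ref{eq:delta}), every predecessor $c$ of $a$ has $\delta(c)\ge2$. A successor $u$ of $a$ has $\delta(u)<\delta(a)\le|\delta(u)|$. Thus
\begin{equation}\label{eq:a}
\delta(c)\ge2\quad\text{for }c\prec a,\qquad\qquad\delta(u)\le-1\quad\text{for }u\succ a.
\end{equation}
In particular, the predecessors of $a$ lie in $I$ and its successors lie in $J$.

Let $R'$ consist of the roots in $R$ with zero $a$-coordinate. Its poset is obtained by isolating $a$, and in type C also $-a$. We claim that $(I,J)$ is still a cut. In type A, $\delta(a)$ becomes zero, while $\delta$ drops by one at the predecessors of $a$ and rises by one at its successors. So the claim follows from (\ref{eq:a}). In type C it suffices to consider $p\in I\setminus\{a\}$, where $\delta(p)$ drops by at most the number of successors of $p$ among $\pm a$. If $p\prec a$, then $\delta(p)\ge2$. If $p\prec-a$, then $a\prec-p$, so $\delta(p)\ge1$. This proves the claim. By induction, the lemma holds for the corresponding subspaces $\n_0'\subset\n_0$ and $\g_1'\subset\g_1$.

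Let $L$ be the set of predecessors of $a$, and $U$ the set of its successors other than $-a$. Then $|U|-|L|=\delta(a)\geq0$, unless $a\prec-a$. In that case $|U|-|L|=\delta(a)-1$, and $\delta(a)=-\delta(-a)\ge1$ by (\ref{eq:a}). So $|L|\le|U|$ always. For $c\in L$ and $u\in U$, the bracket $[e_{\eps_c-\eps_a},e_{\eps_a-\eps_u}]$ is a nonzero multiple of $e_{\eps_c-\eps_u}\in\g_1'$. Consider the matrix
\[M(\varphi)=\Big(\varphi\big([e_{\eps_c-\eps_a},e_{\eps_a-\eps_u}]\big)\Big)_{c\in L,\ u\in U},\qquad\varphi\in(\g_1')^*.\]

We show that $M(\varphi)$ has rank $|L|$ for some $\varphi$, by the matching used in \textbf{\cite[Lemma 2.1]{CollC}}. Choose an injection $\iota:L\to U$ such that, in type C, $\iota(c)=-c$ whenever $-c\in U$. Let $\varphi$ be $1$ on the root vectors of the roots $\eps_c-\eps_{\iota(c)}$ and $0$ on the other root vectors. The only other position which could carry the root $\eps_c-\eps_{\iota(c)}$ is $(-\iota(c),-c)$. This position lies in $L\times U$ only if $-c\in U$, and then it equals $(c,\iota(c))$. So the nonzero entries of $M(\varphi)$ are exactly those in the positions $(c,\iota(c))$, and the rank is $|L|$.

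Both conditions are open, so some $\varphi\in(\g_1')^*$ satisfies the lemma for $R'$ and has $M(\varphi)$ of rank $|L|$. Extend $\varphi$ by zero on the remaining root vectors of $\g_1$. Suppose that $z\in\n_0$ and $\varphi([z,\g_1])=0$. Since $a$ has no successor in $I$, we can write
\[z=z'+\sum_{c\in L}z_c\,e_{\eps_c-\eps_a},\qquad z'\in\n_0'.\]
The brackets $[e_{\eps_c-\eps_a},\g_1']$ involve only roots with $a$-coordinate $-1$, on whose root vectors $\varphi$ vanishes. Hence $\varphi([z',\g_1'])=0$, and so $z'=0$. Bracketing $z$ with $e_{\eps_a-\eps_u}$ for each $u\in U$ now shows that the row vector $(z_c)$ annihilates $M(\varphi)$. Therefore $z=0$.\qed

\end{document}
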